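# Scattering theory of repeated photon-assisted Landau-Zener transitions in a driven Rabi dimer coupled to a thermal phonon mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** The periodically driven Rabi dimer with a common phonon mode, studied numerically by Zheng, Shen, Sun and Zhao, is treated analytically in the limit of well-separated level crossings. Photon hopping and counter-rotating terms are retained, and the qubit-phonon coupling and phonon temperature are arbitrary. We prove that the state after any number of Landau-Zener (LZ) transitions is given by a product of scattering operators, with an error bound. When the resonators hold many photons, a transition conserves the displaced phonon number and rotates the phonon by an angle independent of the photon number. This extends the known short-time formula for the phonon population past the first transition. With both qubits driven, the square-wave polarization survives in this limit for more periods than any power of the photon number. We prove this for commensurate tunneling rates and, with a different initial state, for almost every tunneling rate obeying an explicit stability condition. In the commensurate case without the phonon, the lifetime is exponential in the photon number.

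## I. Introduction

The Landau-Zener (LZ) formula gives the probability that a two-level system changes state when swept through an avoided crossing. Repeated passages are commonly described by the adiabatic-impulse model, in which LZ matrices alternate with phase factors [1]. Rigorous versions exist for one crossing [2] and for two-level systems with several crossings [3].

In quantum electrodynamics (QED) devices, the gap at a crossing depends on the photon number. Keeling and Gurarie [4] and Sun *et al.* [5] solved a single sweep of the Jaynes-Cummings model, and Lidal and Danon [6] applied the adiabatic-impulse model to several sweeps in one resonator. A diagonally coupled bath leaves the LZ probability unchanged for one sweep from the ground state [7]. A thermal or excited oscillator can change it considerably [8]. Recent zero-temperature simulations found chirped population transfer to be insensitive to phonon coupling over a wide parameter range [9].

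Zheng, Shen, Sun and Zhao [10] considered two tunnel-coupled resonators, each containing a qubit, with a phonon mode shared by the qubits. Their variational simulations showed a sequence of photon-assisted transitions and, with both qubits driven, a square-wave polarization. Their analytical account ends at the fifth transition, and their phonon formula ends at the first. The square wave was obtained at one tunneling rate and without the phonon. Finite temperatures were left for future work. The related studies [11,12] also rely on variational simulations. To our knowledge, neither a controlled solution of the dimer nor a lifetime bound for the square wave has been given.

In this work we obtain both, in the regime of independent transitions. The theory must go beyond the single-resonator one, because hopping does not commute with the dispersive shifts between crossings and the phonon brings infinitely many levels into each crossing. The proofs use established tools: logarithmically modified wave operators [13], integration by parts on states with bounded moments [14], superadiabatic expansions [15], exponential weights [16], and quasimodes near a stable orbit [17].

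Section II defines the model and the scattering operators. Section III states and discusses the results, and Section IV concludes. The proofs are in the appendices. No simulations are reported.

## II. Methodology

### A. System Hamiltonian

The Hamiltonian of Ref. [10] is $H=H_f+H_p+H_J+V$, with $\hbar=1$ and

$$
\begin{aligned}
H_f&=\sum_{i=L,R}\Big[\tfrac12\varepsilon_i(t)\sigma_z^i+\omega_r n_i\Big],&
H_p&=\omega_{\rm ph}b^\dagger b+\lambda S_z(b+b^\dagger),\\
H_J&=-J(a_L^\dagger a_R+a_R^\dagger a_L),&
V&=-g\sum_i(a_i+a_i^\dagger)\sigma_x^i .
\end{aligned}\tag{1}
$$

Here $n_i=a_i^\dagger a_i$, $S_z=\sigma_z^L+\sigma_z^R$, and $g,J,\omega_{\rm ph}>0$. The set $\mathcal D$ of driven qubits is $\{L\}$ or $\{L,R\}$. A driven qubit has $\varepsilon_i=\varepsilon(t)=F\cos(\Omega t+\Phi)$ with $F>\omega_r$. An undriven qubit has $\varepsilon_i=0$.

Let $\hat N=n_L+n_R$. The displaced phonon number is $\nu=B^\dagger B$ with $B=b+\lambda S_z/\omega_{\rm ph}$, so that $H_p=\omega_{\rm ph}\nu-\lambda^2S_z^2/\omega_{\rm ph}$. The propagator $U_0(t)$ of $H_f+H_p$ is diagonal in $\sigma_z^i$, $n_i$ and $\nu$. We write $\psi(t)$ for the state in the interaction picture of $U_0$.

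Crossings occur at the times $0<t_1<t_2<\cdots$ at which

$$
\varepsilon(t_k)=r_k\omega_r,\qquad \dot\varepsilon(t_k)=s_kv,\qquad v=\Omega\sqrt{F^2-\omega_r^2},
$$

with $r_k,s_k=\pm1$. We assume that $t=0$ is not a crossing, and define

$$
\eta=\Omega/\sqrt v,\qquad \delta=g^2/v,\qquad \xi=\omega_r/F,\qquad j=J/\Omega .
$$

Units are chosen so that $v=1$, except where $v$ is displayed.

### B. Crossing and plateau operators

The resonant part of $V$ at crossing $k$ is $V_k=-g\sum_{i\in\mathcal D}(a_i\sigma^i_{r_k}+{\rm H.c.})$. It conserves $m_i=m_i^{r_k}$, where $m_i^r=n_i+(1+r\sigma_z^i)/2$. The local problem is

$$
h_k(x)=\frac{s_kx}{2}\sum_{i\in\mathcal D}\sigma_z^i+H_p+V_k,\qquad x=t-t_k .\tag{2}
$$

Let $u_k$ be its propagator in the interaction picture of the first two terms. The crossing operator is

$$
\mathcal S_k=\lim_{\ell\to\infty}\ell^{\,i\Lambda_k}u_k(\ell,-\ell)\,\ell^{-i\Lambda_k},\qquad
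\Lambda_k=s_k\delta\sum_{i\in\mathcal D}\sigma_z^im_i .\tag{3}
$$

Appendix A shows that this strong limit exists and is unitary for every $\lambda$.

A qubit arriving with $\sigma_z=\sigma$ is on the upper branch if $\tau=-s_k\sigma$ equals $+1$, and on the lower branch otherwise. For $\lambda=0$, $\mathcal S_k$ acts on each driven qubit, at fixed $m_i$, by the standard LZ amplitudes [1,4]. With $\kappa=\delta m_i$ and the sign of $V$ in Eq. (1), these are

$$
|\sigma\rangle\mapsto e^{-\pi\kappa}|\sigma\rangle+w_\tau|{-\sigma}\rangle,\qquad
w_+=-w_-^*=\frac{\sqrt{2\pi\kappa}\,e^{3\pi i/4-\pi\kappa/2}}{\Gamma(1-i\kappa)} .\tag{4}
$$

Between crossings we use the propagator $G(t,t')$ of $H_J+H_\chi$, where

$$
H_\chi=g^2\sum_i\sum_{r=\pm1}\frac{\sigma_z^i\,m_i^r}{\varepsilon_i-r\omega_r}.\tag{5}
$$

It conserves $\sigma_z^i$, $\hat N$ and $\nu$. Up to a scalar phase for each qubit configuration, it is the two-mode linear-optical transformation defined by

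$$
i\frac{d}{dt}\binom{\alpha_L}{\alpha_R}=
\begin{pmatrix}\chi_L\sigma_z^L&-J\\-J&\chi_R\sigma_z^R\end{pmatrix}\binom{\alpha_L}{\alpha_R},
\qquad \chi_i=\frac{2g^2\varepsilon_i}{\varepsilon_i^2-\omega_r^2}.\tag{6}
$$

Near $t_k$, the generator differs from $\Lambda_k/(t-t_k)$ by $O(\eta)(1+\hat N)$. The following limits therefore exist, with corrections $O(y)(1+\hat N)$:

$$
G_k(t)=\lim_{y\downarrow0}G(t,t_k+y/\eta)\,y^{-i\Lambda_k},\qquad
G_k=\lim_{y\downarrow0}y^{i\Lambda_{k+1}}G_k(t_{k+1}-y/\eta).\tag{7}
$$

We set $G_0(t)=G(t,0)$. One plateau followed by one crossing is represented by

$$
M_k=Z_k^\dagger\mathcal S_kZ_k\,G_{k-1},\qquad Z_k=\eta^{-i\Lambda_k}U_0(t_k).\tag{8}
$$

For $k\ge1$, both $\mathcal S_k$ and $G_k$ have period four in $k$ and are independent of $\eta$.

### C. Observables

The $K$th plateau is the interval $t_K+\eta^{-1/4}\le t\le t_{K+1}-\eta^{-1/4}$. The plateaus cover all but a fraction $O(\eta^{3/4})$ of the time.

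We write $P^L_{\rm LZ}$ for the probability that the left qubit is up. We write $P_{\rm err}$ for the probability that some qubit departs from the ideal square wave, in which every driven qubit flips at every crossing and an undriven qubit never flips.

### D. Parameter configurations and initial conditions

The crossings separate as $\eta\to0$ at fixed $\xi,j,g,\lambda,\omega_{\rm ph}$ and $\Phi$. Throughout, $\eta$ is small enough that the plateaus are nonempty. The high-frequency examples of Ref. [10] have $\eta\approx0.054$, $\delta\approx0.104$, $\xi=1/2$, and $j=0.2$ or $1.5$.

In the applications, both qubits start down and the mode $b$ starts in a thermal state of mean occupation $n_{\rm th}\ge0$. The photons start in a coherent state of mean number $N\ge1$. This is either the *left-loaded* state $|\sqrt N,0\rangle$ of Ref. [10] or the *symmetric* state $|\sqrt{N/2},\sqrt{N/2}\rangle$. The thermal state is represented by a purification, which affects none of the estimates.

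Constants $C$ may depend on the fixed parameters and on $n_{\rm th}$, but never on $\eta$, $N$ or $K$.

## III. Results and discussion

### A. The state after any number of crossings

Define $\|\varphi\|_*=\|(1+\hat N)^2(1+\nu)^{3/2}\varphi\|$.

**Theorem 1.** *For any vectors $\varphi_0,\dots,\varphi_K$ and any $t$ on the $K$th plateau,*

$$
\|\psi(t)-G_K(t)\varphi_K\|\le\|\psi(0)-\varphi_0\|+\sum_{k=1}^K\|\varphi_k-M_k\varphi_{k-1}\|+C\eta^{1/4}\sum_{k=0}^K\|\varphi_k\|_* .\tag{9}
$$

*For every initial state, every $\lambda$ and every fixed $K$,*

$$
\|\psi(t)-G_K(t)M_K\cdots M_1\psi(0)\|\to0\qquad(\eta\to0).\tag{10}
$$

*If $\lambda=0$ and $\|\psi(0)\|_*<\infty$, the error in Eq. (10) is $O(\eta^{1/4})$.*

The hopping and the phonon thus separate. The hopping enters only through the $2\times2$ equation (6). Apart from known phases, the phonon enters only through Eq. (2), which at fixed $m_i$ contains a single oscillator. For large photon numbers that problem can also be solved.

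**Theorem 2.** *Let all driven qubits arrive in the same state $\sigma$, on branch $\tau$, with $1\le m\le m_i\le9m$ and $\nu=n$. For every $p$ there are $C_p$ and $p'$ such that*

$$
\big\|\mathcal S_k|\sigma,\{m_i\},n\rangle-e^{i\gamma}|{-\sigma},\{m_i\},n\rangle\big\|\le C_p(1+n)^{p'}m^{-p}.\tag{11}
$$

*The phase is real. With $\kappa_i=\delta m_i$ and a term $\gamma'$ independent of $n$, it is*

$$
\gamma=\tau\sum_{i\in\mathcal D}(\kappa_i\ln\kappa_i-\kappa_i)+\gamma'-\frac{4|\mathcal D|\tau\lambda^2}{v}\,n+O\big((1+n)^{p'}m^{-1/2}\big).\tag{12}
$$

The first term is the phase found in Ref. [4]. The third term rotates the phonon by $4\lambda^2/v$ per flipped qubit, independently of $g$, $\omega_{\rm ph}$ and the photon number.

Theorem 2 is not an expansion in $\lambda$. It holds on both branches and for excited phonons, where the ground-state result of Ref. [7] does not apply. Both extensions are needed, since half of the crossings are entered on the upper branch.

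### B. Only the left qubit is driven

#### 1. Qubits coupled to photons

For $\lambda=0$, Theorem 1 gives the transition probability on every plateau:

$$
P^L_{\rm LZ}=\big\|\tfrac12(1+\sigma_z^L)M_K\cdots M_1\psi(0)\big\|^2+O(\eta^{1/4}).\tag{13}
$$

On states with $n$ photons, $G_k$ acts, up to a phase, as the spin-$n/2$ representation of a $2\times2$ matrix obtained from Eq. (6). Each number-state component is therefore propagated by a finite matrix product. This includes all interference after the fifth transition, where the analysis of Ref. [10] stops.

For a down qubit meeting a coherent field of mean photon number $\bar n$, Eq. (4) gives a flip probability of the type derived in Ref. [5]:

$$
1-e^{-\pi\delta(1-r_k)}e^{-\beta\bar n},\qquad \beta=1-e^{-2\pi\delta}.\tag{14}
$$

The estimate of the fifth transition in Ref. [10] corresponds to $r_k=-1$ and $v=F\Omega$. That crossing actually has $r_5=+1$ and $v=\sqrt3F\Omega/2$, so an empty resonator cannot flip a down qubit there. The field is also no longer coherent by then, and Eq. (13) should be used.

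#### 2. Qubits coupled to photons and a phonon mode

**Theorem 3.** *Let $\mathcal D=\{L\}$, take the left-loaded state, and suppose $Jt_K<\pi/2$. For all $\lambda$, $n_{\rm th}$ and $p$, on the $K$th plateau,*

$$
\sqrt{P_{\rm err}}\le K\big(C_pN^{-p}+CN^2\eta^{1/4}\big).\tag{15}
$$

*The change in the distribution of $\nu$, measured in total variation, obeys a bound of the same form. The phonon state is within trace distance $CK(N^{-1/2}+N^2\eta^{1/4})$ of a displaced thermal state with population*

$$
N_{\rm ph}(t)=n_{\rm th}+\frac{\lambda^2}{\omega_{\rm ph}^2}\Big|2e^{-i(\omega_{\rm ph}t+\vartheta_K)}+S_z^{(K)}\Big|^2,\qquad
\vartheta_K=\frac{4|\mathcal D|\lambda^2}{v}\sum_{k=1}^K\tau_k .\tag{16}
$$

*Here $S_z^{(K)}$ and $\tau_k$ take their values along the ideal square wave.*

The proof shows that at least $N\cos^2Jt_k-o(N)$ photons remain in the left resonator at crossing $k$. For the parameters of Ref. [10], $N\cos^2Jt_k$ equals $19.1$, $16.7$, $9.0$, $5.0$ and $0.2$ at the first five crossings. This is consistent with the four nearly complete transitions reported there and the incomplete fifth.

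For $\Phi=0$ the branches follow the pattern $\tau_k=-,+,+,-$, and Eq. (16) becomes

$$
N_{\rm ph}-n_{\rm th}=
\begin{cases}
8\lambda^2(1-\cos\omega_{\rm ph}t)/\omega_{\rm ph}^2,&\text{left qubit down},\\
4\lambda^2/\omega_{\rm ph}^2,&\text{left qubit up}.
\end{cases}
$$

Reference [10] derived the first line at zero temperature for $t<t_1$. It recurs with the same phase on the later down plateaus, because consecutive phonon rotations cancel. The second line fixes the level at which the oscillation stops.

### C. Long-lived square waves by driving both qubits

The intervals between crossings alternate in length. The corresponding Josephson angles $2J(t_{k+1}-t_k)$ are

$$
\theta_1=4j\arcsin\xi,\qquad\theta_2=4j\arccos\xi,\qquad\theta_1+\theta_2=2\pi j .
$$

Define

$$
Q=\big(\cos2\pi j+2\delta^2\sin\theta_1\sin\theta_2\big)^2+4\delta^2\big(\sin^2\theta_2-\sin^22\pi j\big).\tag{17}
$$

**Theorem 4.** *Let both qubits be driven, and assume one of the following.*

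*(a) The state is left-loaded, $\theta_1$ and $\theta_2$ are multiples of $\pi$, and $\cos2Jt_1=0$.*

*(b) The state is symmetric, $0<Q<1$, and $\arccos\sqrt Q$ is not a rational multiple of $\pi$.*

*Then all conclusions of Theorem 3 hold for every $K\ge1$. In case (a) with $\lambda=0$,*

$$
\sqrt{P_{\rm err}}\le K\big(\sqrt2\,e^{\pi\delta}e^{-\beta N/4}+CN^2\eta^{1/4}\big).\tag{18}
$$

In the separated-crossing limit, the square wave therefore outlasts every power of $N$, at any fixed phonon coupling and temperature. The phonon does not heat up during this time.

Both protocols of Ref. [10] have $\theta_1=\pi$, $\theta_2=2\pi$ and $Jt_1=\pi/4$, so they fall under case (a). The photons are evenly divided at the first crossing, and each later plateau either swaps the two photon numbers or restores them.

The exponent in Eq. (18) is optimal. By Eq. (14), each qubit already fails at the first crossing with probability $e^{-\pi\delta(1-r_1)}e^{-\beta N/2}$. For $\delta=0.104$, $N=20$ and $r_1=1$, this is $0.8\%$. For $N=100$, the first term in the bracket of Eq. (18) is $1.2\times10^{-5}$. In the limit $\eta\to0$, $P_{\rm err}$ then stays below $1\%$ for 8000 crossings.

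Case (b) removes the need to tune $J$ to a commensurate value. Each crossing gives the photon imbalance a nonlinear kick, as in a kicked top [18], and $0<Q<1$ is the condition for linear stability of the symmetric state. It contains no phonon parameters. It holds for all sufficiently small $j>0$, because

$$
Q=1-(2\pi j)^2-8\pi j\,\delta^2\theta_1+O(j^4).
$$

As $\delta\to0$, the windows in which it fails shrink to the multiples of $1/4$ in $j$. Since $Q$ is analytic and nonconstant in $j$, the irrationality condition excludes only countably many further values. The smaller tunneling rate of Ref. [10], $j=0.2$, gives $Q\approx0.084$ and lies in a stable window.

## IV. Conclusion

We have reduced the driven Rabi dimer with a phonon mode to a product of scattering operators, valid for any number of well-separated crossings. The product gives the transition probability beyond the fifth crossing and the phonon population beyond the first. It also shows that the square wave is protected by the photon number at any fixed phonon coupling and temperature, and for almost every stable tunneling rate.

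The results are asymptotic. The constants $C$ and $C_p$ have not been evaluated, so the bounds do not certify a numerical accuracy at $\eta\approx0.05$ and $N=20$. For $\lambda\ne0$ and few photons, $\mathcal S_k$ is well defined but we have no closed form for it. Overlapping crossings at low photon frequency, and photon loss, are not treated.

## Appendix A: Proof of Theorem 1

Let $U$ and $U'$ be generated by $H$ and $H'$. For an operator $T(t)$, put $R=HT-TH'-i\dot T$. Differentiating $U(t,s)T(s)U'(s,t')\varphi$ with respect to $s$ gives

$$
\|(U-U')(t,t')\varphi\|\le\|(T(t')-1)\varphi\|+\|(T(t)-1)U'(t,t')\varphi\|+\int_{t'}^t\|R(s)U'(s,t')\varphi\|\,ds.\tag{A1}
$$

Only moments along the comparison evolution $U'$ appear on the right.

### 1. Between crossings

Write $V=\sum_\alpha V_\alpha$, where $\alpha=(i,\mu,q)$ with $\mu,q=\pm1$, and $V_\alpha=-g\sigma^i_\mu a_i^{(q)}$. Here $a^{(+)}=a^\dagger$ and $a^{(-)}=a$. Then $[H_f,V_\alpha]=d_\alpha V_\alpha$ with $d_\alpha=\mu\varepsilon_i+q\omega_r$.

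Let $u\ge1$ be the distance from $t$ to the nearest zero of $\varepsilon^2-\omega_r^2$. Since $u\le C/\eta$,

$$
|d_\alpha|\ge u/C,\qquad\omega_r\ge u/C,\qquad|\dot d_\alpha|\le C,\qquad J\le C/u .
$$

Let $\mathcal L=[H_p,\,\cdot\,]$, which commutes with $[H_f,\,\cdot\,]$. Take $H'=H_f+H_p+H_J+H_\chi$ and $T=1+T_1+T_2$, where

$$
T_1=-\sum_\alpha\Big(\frac{V_\alpha}{d_\alpha}-\frac{\mathcal LV_\alpha}{d_\alpha^2}+\frac{\mathcal L^2V_\alpha}{d_\alpha^3}\Big),
$$

$$
T_2=\sum_{\alpha\in L,\ \alpha'\in R}\frac{V_\alpha V_{\alpha'}}{d_\alpha d_{\alpha'}}+\sum_{i,\mu,q}\frac{V_{i,-\mu,q}V_{i,\mu,q}}{2q\omega_r\,d_{i,\mu,q}} .
$$

Equation (5) reads $H_\chi=-\sum_\alpha V_\alpha^\dagger V_\alpha/d_\alpha$. Terms on different sites commute and $(\sigma_\mu^i)^2=0$. Hence

$$
[H_f+H_p,T_1]=-V-\sum_\alpha\frac{\mathcal L^3V_\alpha}{d_\alpha^3},\qquad
[H_f,T_2]=H_\chi+\sum_{\alpha,\alpha'}\frac{V_\alpha V_{\alpha'}}{d_{\alpha'}} .
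$$

These identities cancel all terms of order $u^0$ and $u^{-1}$ in

$$
R=[H_f+H_p+H_J,T]+VT-TH_\chi-i\dot T .
$$

Each application of $\mathcal L$ raises the degree in $b,b^\dagger$ by at most one. Every remaining term is therefore either $O(u^{-2})$ with phonon degree at most one, or $O(u^{-3})$ with phonon degree at most three. Its degree in the photon operators is at most four.

Since $H'$ conserves $\hat N$ and $\nu$, Eq. (A1) bounds the error on any interval with $u\ge\ell$ by

$$
e_\ell(\varphi)=\frac C\ell\|(1+\hat N)^2(1+\nu)^{1/2}\varphi\|+\frac C{\ell^2}\|\varphi\|_* .\tag{A2}
$$

### 2. Existence and unitarity of the crossing operator

The same calculation applies to Eq. (2) for $|x|\ge\ell$. Only the resonant $V_\alpha$ occur, $J$ is absent, and $H_\chi$ becomes $\Lambda_k/x$. Thus $W_\pm(\ell)=u_k(0,\pm\ell)\ell^{-i\Lambda_k}$ converge strongly to isometries $W_\pm$, with

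$$
\|(W_\pm(\ell)-W_\pm)\varphi\|\le e_\ell(\varphi).
$$

To show that $W_\pm$ are onto, fix the $m_i$ and any undriven photon number, so that $V_k$ is bounded. Take a state $\Psi$ at $x=0$ with finitely many phonons. Along its evolution $|d\langle h_k\rangle/dx|\le1$, and therefore $\langle\nu\rangle\le C(1+|x|)$.

Project $W_\pm(\ell)^\dagger\Psi$ onto $\nu\le\ell^{7/6}$, and call the result $\varphi_\ell$. By Markov's inequality, the discarded part has squared norm $O(\ell^{-1/6})$. Also $e_\ell(\varphi_\ell)=O(\ell^{-5/12}+\ell^{-1/4})$. Hence $W_\pm\varphi_\ell\to\Psi$. The ranges of $W_\pm$ are closed and contain a dense set, so $W_\pm$ and $\mathcal S_k=W_+^\dagger W_-$ are unitary.

For any two vectors it follows that

$$
\|\ell^{i\Lambda_k}u_k(\ell,-\ell)\ell^{-i\Lambda_k}\varphi-\varphi'\|\le\|\mathcal S_k\varphi-\varphi'\|+e_\ell(\varphi)+e_\ell(\varphi').\tag{A3}
$$

### 3. Inside a crossing window

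For $|x|\le\ell$, obtain $H'$ from $H$ by linearizing $\varepsilon$, dropping $H_J$ and replacing $V$ by $V_k$. The linearization error is $O(\eta x^2)$.

Take $T=1-\sum'_\alpha V_\alpha/d_\alpha(t_k)$, where the sum runs over the nonresonant terms. These have $|d_\alpha(t_k)|\ge\omega_r\ge1/(C\eta)$. In $R=[H',T]+(H-H')T$, the commutator $[H_f(t_k),T]$ cancels $V-V_k$. Every other term is a photon polynomial of degree at most three, multiplied either by $O(\eta(1+x^2))$ or by $O(\eta)(b+b^\dagger)$.

Under $H'$, $\hat N$ changes by at most two. The norm $\|b\Psi\|$ grows at most linearly, because $\dot b=-i\omega_{\rm ph}b-i\lambda S_z$. Equation (A1) therefore gives an error $C\eta\ell^3\|\varphi\|_*$. Linearizing $\varepsilon$ in $U_0$ costs the same order. To this accuracy, the interaction-picture propagator across the window is $U_0(t_k)^\dagger u_k(\ell,-\ell)U_0(t_k)$.

### 4. Matching

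Set $\ell=\eta^{-1/4}$, so that $1/\ell=\eta\ell^3=\eta^{1/4}$. We compare $\psi(t_k+\ell)$ with $(\eta\ell)^{-i\Lambda_k}\varphi_k$, starting from $\varphi_0$ at $t=0$.

By Eqs. (A2) and (7), the preceding comparison vector reaches $t_k-\ell$ as $(\eta\ell)^{-i\Lambda_k}G_{k-1}\varphi_{k-1}$, up to $C\eta^{1/4}\|\varphi_{k-1}\|_*$. Apply the window estimate, and then Eq. (A3) with $\varphi=Z_kG_{k-1}\varphi_{k-1}$ and $\varphi'=Z_k\varphi_k$. Since $Z_k$ and $G_k$ preserve $\|\cdot\|_*$, the error of this step is at most

$$
\|\varphi_k-M_k\varphi_{k-1}\|+C\eta^{1/4}\big(\|\varphi_{k-1}\|_*+\|\varphi_k\|_*\big).
$$

The constant is the same for all $k$ by periodicity. Summing the steps and applying Eq. (A2) on the last plateau proves Eq. (9).

For Eq. (10), take $\varphi_0=\Pi_0\psi(0)$ and $\varphi_k=\Pi_kM_k\varphi_{k-1}$, where $\Pi_k$ is a cutoff on $\hat N+\nu$. These projectors have finite rank and commute with all $Z_k$ and $G_k$. They can therefore be chosen successively, independently of $\eta$, to make every truncation error arbitrarily small. Then let $\eta\to0$. For $\lambda=0$ no cutoff is needed, because $M_k$ conserves $\nu$ and changes $\hat N$ by at most two. ∎

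## Appendix B: Proof of Theorem 2

Put $\Delta_i=g\sqrt{m_i}$, $\Delta=g\sqrt m$, $E_i=(x^2/4+\Delta_i^2)^{1/2}$ and $\omega=\omega_{\rm ph}$. Sums run over $\mathcal D$.

Let $|\tau\rangle$ be the real instantaneous eigenvector of the qubit part of Eq. (2) with energy $\tau\sum_iE_i$, and let $f(x)=\langle\tau|S_z|\tau\rangle$. Pass to the instantaneous qubit basis and shift $b\to b-\lambda f/\omega$. The Hamiltonian becomes

$$
\tilde h=\tau\sum_iE_i+D+\omega b^\dagger b-\frac{\lambda^2f^2}{\omega}+Y_0+Y_1,\qquad
Y_0=\lambda(S_z-f)\Big(b+b^\dagger-\frac{2\lambda f}{\omega}\Big).
$$

The diagonal operator $D$ vanishes on $|\tau\rangle$ and contributes $-2\tau E_i$ for each qubit on the other branch. The term $Y_1$ comes from the time dependence of the rotation and the shift, and has zero diagonal.

Call a term *of order $l$* if it is homogeneous of degree $-l$ in $(x,\{\Delta_i\})$. All coefficients below are polynomials in $x$, $\Delta_i$, $1/E_i$ and $1/\sum_iE_i$. A coefficient of order $l$ is thus $O((x^2+\Delta^2)^{-l/2})$. The operators $Y_0$ and $Y_1$ have orders 0 and 1, while $\partial_x$ and $D^{-1}$ raise the order by one. With $P=|\tau\rangle\langle\tau|$, we have $PY_0P=0$.

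We seek an approximate solution $e^{-i\int\mathcal E\,dx}\phi$, with residual $\rho=(\tilde h-\mathcal E-i\partial_x)\phi$. Start from

$$
\phi=|\tau,n\rangle,\qquad\mathcal E=\tau\sum_iE_i+\omega n-\lambda^2f^2/\omega .
$$

If the lowest-order part of $\rho$ is $\rho_l$, remove it in two steps.

1. Add $\mathcal E_l=\langle\tau,n|\rho_l\rangle$ to $\mathcal E$. For each $n'\ne n$, add $-|\tau,n'\rangle\langle\tau,n'|\rho_l\rangle/[\omega(n'-n)]$ to $\phi$. Because $PY_0P=0$, the new residual $\rho_l'$ of order $l$ satisfies $P\rho_l'=0$.
2. Add $-D^{-1}\rho_l'$, which has order $l+1$, to $\phi$.

At $l=0$ the first step is empty, so all corrections to $\phi$ and $\mathcal E$ have order at least one. Each round therefore leaves a residual of order at least $l+1$. Only finitely many phonon levels near $n$ occur, and all coefficients grow at most polynomially in $n$. The first energy correction is

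$$
\mathcal E_1=\tau\lambda^2\sum_i\frac{\Delta_i^2}{2E_i^3}\Big(2n+1+\frac{4\lambda^2f^2}{\omega^2}\Big).\tag{B1}
$$

After removing the orders up to $2p$, we have, for some $p'$,

$$
\int\|\rho\|\,dx\le C(1+n)^{p'}\Delta^{-2p},\qquad
\int\sum_{l\ge2}|\mathcal E_l|\,dx\le C(1+n)^{p'}\Delta^{-1}.
$$

If $\Delta<1$ or the second bound exceeds one, the theorem holds trivially after enlarging $C_p$ and $p'$. Otherwise the exponential factor is bounded, since $\mathcal E_1$ is real. Duhamel's formula then bounds the error of the approximate solution by a constant times the first integral.

As $x\to\mp\infty$, $\phi$ tends in the original basis to $|{\pm\sigma},\{m_i\},n\rangle$, up to a sign. This proves Eq. (11) with a possibly complex $\gamma$. Unitarity of $\mathcal S_k$ allows us to replace $\gamma$ by its real part.

To evaluate it, use

$$
\int_{-\ell}^{\ell}E_i\,dx=\frac{\ell^2}{2}+2\kappa_i\ln\ell+\kappa_i-\kappa_i\ln\kappa_i+o(1).
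$$

The first two terms are removed by the definition (3). Up to a constant multiple of $\pi$,

$$
\gamma=\tau\sum_i(\kappa_i\ln\kappa_i-\kappa_i)+\frac{\lambda^2}{\omega}\int(f^2-f_\infty^2)\,dx-\sum_{l=1}^{2p}{\rm Re}\int\mathcal E_l\,dx ,\tag{B2}
$$

where $f_\infty$ is the limit of $f$ on the same half-line. Equation (12) follows from Eq. (B1) and $\int\Delta_i^2E_i^{-3}dx=4$. ∎

For later use, note that all terms of Eq. (B2) after the first are smooth, symmetric functions of the $\Delta_i$. They are homogeneous of degrees $1,0,-1,\dots$.

## Appendix C: Proofs of Theorems 3 and 4

Let $A_k$ be the ideal map $|\sigma,\{m_i\},n\rangle\mapsto e^{i\gamma}|{-\sigma},\{m_i\},n\rangle$ of Eq. (11). We set it to zero outside a range, specified below, in which the $m_i$ are comparable with $N$. It conserves $\nu$ and shifts each driven $n_i$ by $r_k\sigma$. These shifts sum to zero over a period.

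We use Eq. (9) with a sequence $\varphi_k$ generated by $A_k$ in place of $\mathcal S_k$. This sequence has the ideal qubit configuration, retains the distribution of $\nu$ apart from discarded weight, and satisfies $\|\varphi_k\|_*\le CN^2$. The initial distribution of $\nu$ decays exponentially, so the errors in Eq. (11) can be summed over $n$. Initial photon numbers $N'\notin[N/2,2N]$ have exponentially small weight and are discarded.

Equation (15) and the statement about $\nu$ follow once we show that the driven resonators stay populated, up to an error $O(N^{-p})$ per step. We may assume that $N$ is large.

### 1. Theorem 3

In the sector $\hat N=N'$, define

$$
\zeta(n)=\sum_{l=0}^{n-1}\frac1{2\sqrt{(l+1)(N'-l)}}=\arcsin\sqrt{n/N'}+O(N^{-1/2}),
$$

and let $a=N^{1/4}$. Denote the increments of $\zeta$ by $\Delta\zeta=O(N^{-1/2})$. The anti-Hermitian part of $e^{a\zeta(n_R)}H_Je^{-a\zeta(n_R)}$ is tridiagonal, with off-diagonal entries of modulus $J\sinh(a\Delta\zeta)/(2\Delta\zeta)$. Its norm is at most $Ja[1+O(N^{-1/2})]$.

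All other operations conserve $n_R$. A crossing changes $N'$ by one, and so changes $a\zeta$ by $O(N^{-1/4})$. Since $n_R=0$ initially,

$$
\|e^{a\zeta(n_R)}G_{k-1}\varphi_{k-1}\|\le Ce^{aJt_k}.
$$

Only finitely many crossings have $Jt_k<\pi/2$. Choose $\epsilon>0$ with $Jt_k+\epsilon<\pi/2$ for all of them. The weight of $n_L<N'\cos^2(Jt_k+\epsilon)$ is then at most $Ce^{-2\epsilon N^{1/4}}$, which is smaller than any power of $1/N$.

### 2. Theorem 4(a)

When the qubits are aligned, $H_\chi$ depends on the photons only through $\hat N$. The same is true of $Z_k$. Up to phases depending on $\hat N$, a plateau therefore acts as $e^{-iH_J(t_{k+1}-t_k)}$.

At $t_1$, the photon numbers are independent Poisson variables of mean $N/2$. Each later plateau keeps or exchanges them, and the ideal crossings shift them by at most two in total. A single restriction to $N/4\le n_L,n_R\le N$ at $t_1$, at exponentially small cost, thus suffices for all $k$.

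For $\lambda=0$, let $\varphi_k$ instead be the projection of $M_k\varphi_{k-1}$ onto the ideal qubit configuration. By Eq. (4), each block loses a fraction at most $e^{-2\pi\delta m_L}+e^{-2\pi\delta m_R}$ of its weight.

Follow a photon number that equals $n$ at $t_1$ through the exchanges. Depending on $\Phi$, its values of $m$ over one period are

$$
(n,n-1,n-1,n),\quad(n+1,n+1,n,n),\quad(n+1,n+2,n+2,n+1),\quad\text{or}\quad(n,n,n+1,n+1).
$$

In every case $m\ge n-1$. The weights only decrease, so the Poisson average gives

$$
\|\varphi_k-M_k\varphi_{k-1}\|^2\le2e^{2\pi\delta}e^{-\beta N/2}.
$$

Equation (9) now yields Eq. (18).

### 3. Theorem 4(b)

Fix $\hat N=N'$ and $\nu=n$, and omit scalar phases. Let $c=(a_L-a_R)/\sqrt2$ and $a_+=(a_L+a_R)/\sqrt2$. Label the states of each photon sector by $c^\dagger c$, which embeds the sector in the Fock space of $c$. The initial state is the vacuum of $c$. A plateau acts as $e^{-i\theta c^\dagger c}$, with $\theta=\theta_1$ or $\theta_2$. The scaled imbalance is

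$$
z=\frac{n_L-n_R}{\sqrt{N'}}=\sqrt{1-c^\dagger c/N'}\;c+{\rm H.c.}\tag{C1}
$$

We restrict $A_k$ to $|z|\le\sqrt{N'}/2$. For every $p$, the discarded part of a vector $\varphi$ has norm at most $\|(2z/\sqrt{N'})^p\varphi\|$. It is therefore enough to keep all moments of $c^\dagger c$ bounded, uniformly in $k$ and $N$.

**Expansion of one crossing.** Call a family of contractions *regular* if, for every $p$, it equals

$$
\mathcal G\Big(1+\sum_{l=1}^{p-1}N'^{-l/2}P_l\Big)
$$

up to a scalar phase and a remainder bounded on $\varphi$ by $C_pN^{-p/2}\|(1+n+c^\dagger c)^{p'}\varphi\|$. Here $\mathcal G$ is a fixed Gaussian unitary. The $P_l$ are polynomials in $c,c^\dagger$ with coefficients polynomially bounded in $n$. Products of regular families are regular.

We claim that $A_k$ is regular, with $\mathcal G=\exp[i\tau_k\delta(c+c^\dagger)^2/2]$. It is the product of the phase $e^{i\gamma}$ and a shift of both photon numbers.

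For the phase, insert $m_{L,R}=(N'\pm\sqrt{N'}z)/2+{\rm const}$ into Eq. (B2) and apply Taylor's theorem. The first term gives a constant, plus $\tau_k\delta z^2/2$, plus higher orders in $N'^{-1/2}$. The other terms are even in $z$ and homogeneous of degree at most one in the $\Delta_i$. Their dependence on $z$ therefore starts at order $N'^{-1/2}$. Thus $e^{i\gamma}$ is $e^{i\tau_k\delta z^2/2}$ times an expansion in $N'^{-1/2}$ with polynomial coefficients in $z$ and a polynomially bounded remainder.

Equation (C1) expands $z$ about $c+c^\dagger$, with remainders controlled by moments of $c^\dagger c$. Iterating Duhamel's formula finitely many times then expands $e^{i\tau_k\delta z^2/2}$ about $\mathcal G$. In the remainder, the exact unitary stands on the left and is followed only by operators that preserve rapid decay in $c^\dagger c$. So the phase is regular.

For the shift $\mathsf E$ that lowers both photon numbers, use

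$$
\mathsf E\,\frac{N'}2\sqrt{1-z^2/N'}=a_La_R=\tfrac12(a_+^2-c^2).
$$

In our labeling, $a_+^2$ acts as $[(N'-c^\dagger c)(N'-c^\dagger c-1)]^{1/2}$. Multiply on the right by $2/N'$ times a Taylor polynomial of $(1-z^2/N')^{-1/2}$. This shows that $\mathsf E$ is regular with $\mathcal G=1$. The raising shift is treated in the same way, using $a_L^\dagger a_R^\dagger$. The claim follows.

**One period.** On the quadratures of $c$, the leading terms of a plateau and a crossing act as

$$
\mathsf R(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\qquad
\mathsf K_\tau=\begin{pmatrix}1&0\\2\tau\delta&1\end{pmatrix}.
$$

The branch is the same at both ends of a $\theta_2$ plateau, and changes across a $\theta_1$ plateau. Up to cyclic order, one period is $\mathsf M=\mathsf O_+\mathsf R(\theta_1)\mathsf O_-\mathsf R(\theta_1)$. Here $\mathsf O_\pm=\mathsf K_\pm\mathsf R(\theta_2)\mathsf K_\pm=\mathsf A\pm2\delta\mathsf B$, with

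$$
\mathsf A=\mathsf R(\theta_2)+\begin{pmatrix}0&0\\4\delta^2\sin\theta_2&0\end{pmatrix},\qquad
\mathsf B=\begin{pmatrix}\sin\theta_2&0\\2\cos\theta_2&\sin\theta_2\end{pmatrix}.
$$

Writing $\mathsf R=\mathsf R(\theta_1)$, we have ${\rm tr}\,\mathsf M={\rm tr}[(\mathsf{AR})^2]-4\delta^2{\rm tr}[(\mathsf{BR})^2]$ and

$$
\begin{aligned}
{\rm tr}\,\mathsf{AR}&=2\cos2\pi j+4\delta^2\sin\theta_1\sin\theta_2,&\det\mathsf A&=1-4\delta^2\sin^2\theta_2,\\
{\rm tr}\,\mathsf{BR}&=2\sin2\pi j,&\det\mathsf B&=\sin^2\theta_2 .
\end{aligned}
$$

The identity ${\rm tr}(\mathsf X^2)=({\rm tr}\,\mathsf X)^2-2\det\mathsf X$ gives ${\rm tr}\,\mathsf M=4Q-2$.

By hypothesis, $\mathsf M$ is conjugate to a rotation through an angle $\varrho$ with $\varrho/\pi$ irrational. The ideal one-period operator $\mathcal U$ is therefore regular with $\mathcal G=e^{-i\varrho\,\tilde c^\dagger\tilde c}$, where $\tilde c$ is a fixed Bogoliubov transform of $c$.

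**Uniform control in time.** The eigenvalues $e^{-i\varrho q}$ of $\mathcal G$, $q=0,1,\dots$, are distinct. Apply nondegenerate perturbation theory in $N'^{-1/2}$ to a fixed order. Each $P_l$ couples $q$ only to levels $q'$ with $|q-q'|$ bounded. The denominators $e^{-i\varrho q'}-e^{-i\varrho q}$ are therefore bounded away from zero. For every $p$, we obtain vectors $\phi_q=\mathcal Y|q\rangle$ and numbers $\mu_q$ with

$$
\|\mathcal U\phi_q-\mu_q\phi_q\|\le C_p(1+q+n)^{p'}N^{-p}.
$$

Here $\mathcal Y=1+\sum_{l\ge1}N'^{-l/2}\mathcal Y_l$ is a finite sum of band matrices with polynomially bounded entries.

Restrict to $q,n\le N^\epsilon$, with $\epsilon>0$ so small that all corrections are small. On these vectors $\mathcal U$ preserves the norm up to an error smaller than any power of $1/N$, so we may take $|\mu_q|=1$.

The vacuum of $c$ has exponentially decaying components in the basis $|q\rangle$. Inverting $\mathcal Y$ to the same order writes it as $\sum_qy_q\phi_q+O(N^{-p})$, where the $y_q$ decay faster than any power of $q$, uniformly in $N$. The cutoffs on $q$ and $n$ cost less than any power of $1/N$.

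After $M$ periods, use $\sum_qy_q\mu_q^M\phi_q$ as the comparison vector in Eq. (9). Within a period, apply the truncated expansions to this vector. All these vectors have moments of $c^\dagger c$ bounded uniformly in $M$ and $N$. Projecting them onto the physical sector has negligible cost, and each step has error $O(N^{-p})$. Summing over $N'$ and $n$ loses at most a fixed power of $N$, which is harmless because $p$ is arbitrary. This proves Eq. (15) and the statement about $\nu$.

### 4. The phonon state

Repeat these constructions with the last term of Eq. (12) omitted. The error per step becomes $O(N^{-1/2})$. The map $A_k$ now factorizes into a qubit-photon operator and $\exp(-4i|\mathcal D|\tau_k\lambda^2\nu)$.

In terms of $B$, the initial phonon state is thermal with displacement $-2\lambda/\omega_{\rm ph}$. The crossings and $U_0(t)$ rotate it through the angle $\omega_{\rm ph}t+\vartheta_K$. Substituting $b=B-\lambda S_z^{(K)}/\omega_{\rm ph}$ gives Eq. (16). ∎
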